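# Linearity of minimal $L^2$ integrals on an interval: a criterion in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize when Guan's concave minimal $L^2$ integral is linear on a given interval. The plurisubharmonic weights and the ideals are arbitrary. The criterion holds on all open Riemann surfaces, on bounded hyperconvex domains in $\mathbb C^n$, and on relatively compact sublevel sets in Stein manifolds. We deduce that, for a plurisubharmonic weight $\varphi$, linearity on one interval forces linearity at all lower levels. We also characterize equality in the multidimensional Suita inequality on bounded hyperconvex domains, and show that it occurs on domains that are not simply connected.

## 1. Introduction

### 1.1. Setting

Let $M$ be a connected Stein manifold of dimension $n$. Let $\psi,\Phi\not\equiv-\infty$ be plurisubharmonic (psh) on $M$, and put $\varphi=\Phi-\psi$ and $X_s=\{\psi<s\}$. Fix a set $Z\subset\{\psi=-\infty\}$, a holomorphic $n$-form $f$ near $Z$, and ideals $\mathcal F_z\supset\mathcal I(\Phi)_z$ for $z\in Z$. Here $\mathcal I(\Phi)$ is the multiplier ideal sheaf.

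Let $w>0$ be nondecreasing on $(-\infty,\sup\psi)$, and put $W(s)=\int_{-\infty}^s w$. As in [GMY, BGY], assume that $e^{-\Phi}w(\psi)$ is locally bounded away from zero outside a closed subset of $\{\psi=-\infty\}$ contained in a proper analytic set.

For $(n,0)$-forms write $\langle u,v\rangle=i^{n^2}u\wedge\bar v$ and $|u|^2=\langle u,u\rangle$, and set
$$\|F\|_s^2=\int_{X_s}|F|^2e^{-\Phi}w(\psi).$$
Let $\mathcal A_s$ consist of the holomorphic $n$-forms $F$ on $X_s$ with $\|F\|_s<\infty$ and $F\equiv f \bmod \mathcal F_z$ for all $z\in Z$. Define $\mathcal N_s$ in the same way with $f=0$. The minimal $L^2$ integral is
$$I(s)=\inf_{F\in\mathcal A_s}\|F\|_s^2,\qquad I(-\infty)=0 .$$
In the notation of [BGY], $w(s)=c(-s)e^s$, $W(s)=h(-s)$ and $I(s)=G(-s)$.

Throughout, $-\infty\le a<b\le\sup\psi$, where $b$ and $W(b)$ are finite and $0<I(b)<\infty$. Put
$$X=X_b,\qquad S=\{a\le\psi<b\}.$$
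We call $I$ *linear on $[a,b]$* if it is an affine function of $W$ there.

### 1.2. Previous results

We use the following two theorems.

**(F1)** (Guan [G], Guan–Mi–Yuan [GMY].) On $[-\infty,b]$, $I$ is a continuous concave function of $W$. For finite $s\le b$ there is a unique minimizer $F_s\in\mathcal A_s$. It is characterized by $F_s\perp\mathcal N_s$.

**(F2)** (Bao–Guan–Yuan [BGY, Theorem 1.5].) Suppose $I$ is linear on $[a,b]$ with slope $\kappa$. Then $F_b$ restricts to $F_s$ for all finite $s\in[a,b]$, and
$$\int_S m(\psi)|F_b|^2e^{-\Phi}=\kappa\int_a^b m\qquad\text{for all Borel }m\ge0.$$
The cases $a=-\infty$ and $b=\sup\psi$ follow from the cases stated in [BGY] by uniqueness and monotone convergence. For $a=-\infty$ see also [GMY, XZ].

Guan and Yuan [GY3, Problem 1.4] asked for a characterization of linearity. The best answers I know are the following.

* **Linearity on the whole range.** This is characterized for finite $Z$ on Riemann surfaces, when $\psi$ has logarithmic poles on $Z$ [GM, GY3]. It is also characterized for certain products and fibrations built from Riemann surfaces [GY4, BGY5].
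* **Linearity on a subinterval.** Besides (F2), [BGY] gives a sufficient condition by comparison, and obstructions from strict plurisubharmonicity inside $S$. Its characterization, Theorem 1.11, concerns the function $\psi=G+\max(G,a_0)$, where $G$ is a Green function of a Riemann surface. It assumes that $\{G=a_0\}$ is compact, and it treats simultaneous linearity on $[-\infty,2a_0]$ and $[2a_0,0]$.
* **Two recent equality cases.** Xu [X] treats the ball with $\psi=2n\log|z|$ and a psh weight $\varphi>-\infty$. Wang [W] treats convex domains with $\varphi=0$ and the pluricomplex Green function. He proves the Błocki–Zwonek conjecture: equality in the multidimensional Suita inequality forces a convex domain to be biholomorphic to a balanced one.

### 1.3. New results

Our only geometric hypothesis is:

**(H)** $X$ lies in an open set $M'\subset M$ carrying a complete Kähler form $\omega=d\beta$ with $|\beta|_\omega$ bounded.

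By Lemma 7, (H) always holds if $n=1$, if $M$ is a bounded hyperconvex domain in $\mathbb C^n$, or if $X\Subset M$.

**Theorem 1.** *Assume (H). Then $I$ is linear on $[a,b]$ if and only if there are $F\in\mathcal A_b$ and a holomorphic $(n-1)$-form $\gamma$ on $X$, with coefficients in $\mathcal I(\Phi)$, satisfying the following conditions.*

*(i) The equations*
$$d\gamma=\partial\Phi\wedge\gamma\ \text{ a.e. on }X,\qquad F=\partial\psi\wedge\gamma\ \text{ a.e. on }S$$
*hold.*

*(ii) For each $s<b$ there are $\theta_k\in C_c^\infty(X)$ with $0\le\theta_k\le1$, $\theta_k\to1$ a.e. on $X_s$, and $\int_{X_s}|\partial\theta_k\wedge\gamma|^2e^{-\Phi}\to0$.*

*(iii) $R(h)=0$ for all $h\in\mathcal N_b$.*

*(iv) If $a>-\infty$, then $F=F_a$ on $X_a$.*

*Sufficiency does not need (H). The necessity of (i) does not need completeness of $\omega$, so it holds on every bounded pseudoconvex domain.*

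Here $R(h)$ is the residue defined in Lemma 9. It is a weak version of $i^{n^2}\int_{\{\psi=s\}}e^{-\Phi}\gamma\wedge\bar h$.

The main content is (i). Its first equation holds on all of $X$, however short the interval is. The other conditions are often automatic:

* Condition (ii) holds if $X_s\Subset X$ for all $s<b$.
* Condition (iii) holds for *standard data*: $Z$ is compact, $\mathcal F=\mathcal I(\Phi)$ on $Z$, and $\psi$ is bounded below outside each neighbourhood of $Z$. Indeed, then $\mathcal N_b\subset L^2(e^{-\Phi})$, and Lemma 9 applies.
* Condition (iv) is void for $a=-\infty$. It cannot be dropped for finite $a$ (Remark 11).

**Corollary 2.** *Assume (H), and let $I$ be linear on $[a,b]$.*

*(1) If $X$ is connected, then $\Phi$ is not strictly psh near any point of $X$.*

*(2) If $\Phi-\varepsilon\psi$ is psh for some $\varepsilon>0$, then $I$ is linear on $[-\infty,b]$.*

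Part (2) applies whenever $\varphi$ is psh, including $\varphi=0$. In that case $I$ is proportional to $W$ up to some threshold in $[-\infty,b]$, and strictly concave in $W$ from there to $b$.

The function $I$ is the sum of the corresponding concave functions for the components of $X$. So there is no loss in taking $X$ connected in the next theorem.

**Theorem 3.** *Let $M$ be any open Riemann surface, and let $X$ be connected. Then $I$ is linear on $[a,b]$ if and only if:*

*(a) $\Phi=\log|g|^2$ on $X$ for some $g\in\mathcal O(X)$;*

*(b) $b-\psi$ has no bounded positive harmonic minorant on $X$;*

*(c) for some constant $C\ne0$, the form $Cg\,\partial\psi$ agrees a.e. on $S$ with some $F\in\mathcal A_b$, and (iii), (iv) hold for $F$ and $\gamma=Cg$.*

**Corollary 4.** *Let $M$ be a Riemann surface with Green function $G_M<0$, and let $G=\sum_{j=1}^mp_jG_M(\cdot,z_j)$ with $p_j>0$. Let $\psi=\lambda(G)$, where $\lambda$ is any convex increasing function with $\lambda(-\infty)=-\infty$. Take $Z=\{z_1,\dots,z_m\}$ and $\mathcal F=\mathcal I(\Phi)$, and let $X$ be connected. Then $I$ is linear on $[a,b]$ if and only if:*

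* *$\lambda$ is affine on $\lambda^{-1}((a,b))$;*
* *$\Phi=\log|g|^2$ on $X$ with $g\in\mathcal O(X)$;*
* *for some $C\neq0$, the form $f/g-C\,\partial G$ is holomorphic at every $z_j$.*

Theorem 1.11 of [BGY] is the case $m=1$, $\lambda(x)=x+\max(x,a_0)$. By Weierstrass' theorem, its two conditions say that $\Phi=\log|g|^2$ on $M$ with $\operatorname{ord}_{z_1}g=\operatorname{ord}_{z_1}f+1$. Thus its compactness assumption is unnecessary. Moreover, linearity on one arbitrarily short interval $[a,0]$ already implies both conditions.

Finally, let $\Omega\ni0$ be a bounded hyperconvex domain in $\mathbb C^n$. Let $K$ be its Bergman kernel and $G$ its pluricomplex Green function with pole $0$. The Azukawa indicatrix is $B=\{\mu<1\}$, where $\mu(v)=\limsup_{\tau\to0}e^{G(\tau v)}/|\tau|$. Błocki and Zwonek [BZ] proved that $K(0,0)\operatorname{vol}B\ge1$.

**Theorem 5.** *We have $K(0,0)\operatorname{vol}B=1$ if and only if there is a holomorphic $(n-1)$-form $\gamma$ on $\Omega$ with*
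$$\gamma(0)=0,\qquad d\gamma(0)\ne0,\qquad d\gamma=2n\,\partial G\wedge\gamma\ \text{ a.e.}\tag{1}$$
*In that case $(\Omega,0)$ is biholomorphic to $(B,0)$ if and only if $K(\cdot,0)$ has no zeros.*

*For $n\ge2$ and $L>2^n$, equality holds on*
$$\Omega_L=\{z\in\mathbb C^n:|z|^n<L|1+z_1|\}.$$
*This is a bounded hyperconvex domain with real-analytic boundary, and it is not simply connected.*

In particular, convexity in Wang's theorem cannot be replaced by hyperconvexity.

**Method and scope.** The key observation is that linearity makes $\chi'(\psi)F_b$ an equality case of Hörmander's estimate for the weight $\Phi+\chi(\psi)$. The principle that such an equality produces a holomorphic $(n-1)$-form is due to Berndtsson [B1, B2]. Wang [W, §3] uses a closely related approximation, with the same completion of a square and the same logarithmic profile. He obtains a vector field near the pole of a locally Lipschitz Green function. Here the weights are arbitrary, $\gamma$ is global, and we also obtain its behaviour at infinity and a converse. I do not prove the full equivalence on arbitrary weakly pseudoconvex Kähler manifolds.

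## 2. Preliminaries

Psh functions lie in $W^{1,p}_{loc}$ for $p<2$. If a sequence of psh functions decreases to a limit $\not\equiv-\infty$, then the gradients converge in $L^p_{loc}$ for $p<2$ [Hö, Theorem 4.1.8]. On a Stein manifold, every psh function is a decreasing limit of smooth psh functions [FN]. The set $X$ is Stein, being locally pseudoconvex in $M$.

**Lemma 6.** *Every component $U$ of $X$ satisfies $\sup_U\psi=b$. In particular, $U\cap S$ has positive measure.*

*Proof.* This is clear if $U=M$. Otherwise some coordinate ball contained in $U$ has a boundary point $x\in\partial U$, and $\psi(x)\ge b$. A ball is not thin at its boundary points, so $\psi(x)\le\sup_U\psi$. For the last claim, a psh function that is $\le a$ almost everywhere is $\le a$ everywhere. ∎

**Lemma 7.** *(H) holds if $M$ is a bounded hyperconvex domain, if $X\Subset M$, or if $n=1$.*

*Proof.* Suppose that $p_1,p_2>0$ are smooth, $-p_1$ is strictly psh, $-p_2$ is psh, and $p_2/p_1\to\infty$ at infinity. Then
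$$\omega=-i\partial\bar\partial\log(p_1p_2)\ge\sum_\nu i\partial\log p_\nu\wedge\bar\partial\log p_\nu$$
is a Kähler form with a bounded primitive. It is complete, because $\log(p_2/p_1)$ is an exhaustion with bounded gradient.

In the first case take $p_2=1$, and let $-p_1$ be a smooth negative strictly psh exhaustion [KR]. In the second case do the same on a large sublevel set of a strictly psh exhaustion of $M$.

If $n=1$, take $M'=X$. By Lemma 6, each component $U$ is hyperbolic. Let $G<0$ be a Green function of $U$. By Harnack's inequality, the Green potential of a smooth compactly supported nonnegative 2-form is at most a constant times $-G$. A rapidly convergent sum of such potentials gives a smooth strictly superharmonic $p_1$ with $0<p_1\le-G$.

Let $G_k$ be the Green functions, with the same pole, of a smooth exhaustion $U_k$, extended by zero. The functions $G_k-G$ are continuous and superharmonic. They decrease locally uniformly to $0$, and equal $-G$ outside $U_k$. After passing to a subsequence, $E=p_1+\sum_k(G_k-G)$ is continuous and strictly superharmonic, and $E\ge kp_1$ outside $U_k$. Richberg's theorem gives a smooth superharmonic $p_2\ge E/2$. ∎

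## 3. The residue, and sufficiency in Theorem 1

Since $e^{-\Phi}$ need not be locally integrable, integration by parts needs justification.

**Lemma 8.** *Let $\gamma$ be a holomorphic $(n-1)$-form on $X$ with coefficients in $\mathcal I(\Phi)$ and $d\gamma=\partial\Phi\wedge\gamma$ a.e. Let $h$ be a holomorphic $n$-form, and let $\xi\in W^{1,1}\cap L^\infty$ have compact support in $X$. If $|\xi h|^2e^{-\Phi}$ and $\langle\partial\xi\wedge\gamma,h\rangle e^{-\Phi}$ are integrable, then*
$$\int\langle\partial\xi\wedge\gamma,h\rangle e^{-\Phi}=0.$$

*Proof.* Choose a real $\theta\in C_c^\infty(X)$ equal to $1$ on $\operatorname{supp}\xi$. Subtracting a constant, assume $\Phi\le-1$ near $\operatorname{supp}\theta$. For $N\ge1$ put $\Phi_N=\max(\Phi,-N)$ and $E_N=\{\Phi\le-N\}$. Then $\partial(e^{-\Phi_N}\gamma)=e^N1_{E_N}d\gamma$. So for every compactly supported $\zeta\in W^{1,1}\cap L^\infty$ and every holomorphic $n$-form $v$, Stokes' theorem gives
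$$\int\langle\partial\zeta\wedge\gamma,v\rangle e^{-\Phi_N}=-e^N\int_{E_N}\zeta\langle d\gamma,v\rangle.\tag{2}$$
Taking $v=d\gamma$ and $\zeta=-\theta^2/\Phi_N$, we get
$$J_N:=\int_{X\setminus E_N}\frac{\theta^2|d\gamma|^2e^{-\Phi}}{\Phi^2}+\frac{e^N}{N}\int_{E_N}\theta^2|d\gamma|^2
=2\int\frac{\theta}{\Phi_N}\langle\partial\theta\wedge\gamma,d\gamma\rangle e^{-\Phi_N}.$$
By Cauchy–Schwarz and $N^{-2}\le N^{-1}$, the right side is at most $2J_N^{1/2}\big(\int|\partial\theta\wedge\gamma|^2e^{-\Phi}\big)^{1/2}$. Hence $J_N\le C$, independently of $N$.

Now take $\zeta=\xi$ and $v=h$ in (2). The squared modulus of the right side is at most $CN\delta_N$, where $\delta_N=e^N\int_{E_N}|\xi h|^2$. By Fubini,
$$\int_1^\infty\delta_N\,dN\le\int|\xi h|^2e^{-\Phi}<\infty,$$
so $\liminf_{N\to\infty} N\delta_N=0$. The left side of (2) tends to the required integral by dominated convergence. ∎

Call a holomorphic $n$-form on $X$ *moderate* if it lies in $L^2(\{s\le\psi\le s'\},e^{-\Phi})$ whenever $a<s<s'<b$. Every form with $\|h\|_b<\infty$ is moderate.

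**Lemma 9.** *Let $F$ be moderate, let $\gamma$ be holomorphic with coefficients in $\mathcal I(\Phi)$, and assume (i) and (ii). For every moderate $h$ there is a number $R(h)$ such that*
$$\int m(\psi)\langle F,h\rangle e^{-\Phi}=R(h)\int m\tag{3}$$
*for all bounded Borel $m$ with compact support in $(a,b)$. If $h\in L^2(X,e^{-\Phi})$, then $R(h)=0$.*

*Proof.* Let $m\in C_c^\infty(a,b)$. Take $s<b$ above its support, and take $\theta_k$ from (ii). Lemma 8 with $\xi=\theta_km(\psi)$ gives
$$\int\theta_km'(\psi)\langle F,h\rangle e^{-\Phi}=-\int m(\psi)\langle\partial\theta_k\wedge\gamma,h\rangle e^{-\Phi}.$$
The right side tends to $0$ by Cauchy–Schwarz. Thus the image of the measure $\langle F,h\rangle e^{-\Phi}$ under $\psi$ has zero derivative on $(a,b)$. This proves (3).

If $h\in L^2(X,e^{-\Phi})$, the same computation applies when $m'\in C_c^\infty(a,b)$, with $m=1$ to the left of $\operatorname{supp}m'$ and $m=0$ to the right. It gives $R(h)=0$. ∎

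**Proof of sufficiency.** Since $\partial\psi=0$ a.e. on $\{\psi=a\}$, also $F=0$ a.e. there. By (3) and (iv),
$$\|F\|_s^2=I(a)+R(F)\,(W(s)-W(a)),\qquad a<s\le b.\tag{4}$$
Let $h\in\mathcal N_b$. The inner product of $F$ and $h$ over $X_a$ vanishes by (iv). Their inner product over $S$ is $R(h)(W(b)-W(a))$, which vanishes by (iii). Hence $F=F_b$.

So $I$ lies below the affine function (4), and agrees with it at $a$ and $b$. By concavity they agree on $[a,b]$. ∎

## 4. Necessity in Theorem 1

We first recall two classical facts. Let $D\Subset X$ be smoothly bounded and strongly pseudoconvex, with defining function $r$. Let $\rho\in C^\infty(\bar D)$ be real, and put $\partial^\rho\gamma=\partial\gamma-\partial\rho\wedge\gamma$.

Call a smooth $(n-1,0)$-form $\gamma$ on $\bar D$ a *Neumann form* if $\omega\wedge\bar\partial\gamma=0$ in $D$ and $\partial r\wedge\gamma=0$ at each point of $\partial D$. This says that $i\omega\wedge\gamma$ is $\bar\partial$-closed and lies in the domain of $\bar\partial^*$. The condition does not depend on $\rho$.

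First, let $v$ be a smooth $(n,0)$-form on $\bar D$. By Kohn's theorem [FK], the component of $v$ orthogonal to the holomorphic forms in $L^2(D,e^{-\rho})$ equals $-\partial^\rho\gamma$ for some Neumann form $\gamma$.

Second, every Neumann form satisfies the Morrey–Kohn–Hörmander inequality (see [Si] for the Kähler version):
$$\int_D|\partial^\rho\gamma|^2e^{-\rho}\ \ge\ \int_D|\bar\partial\gamma|_\omega^2e^{-\rho}dV_\omega+\int_D i\partial\bar\partial\rho\wedge i^{(n-1)^2}\gamma\wedge\bar\gamma\,e^{-\rho}.\tag{5}$$
For real $y$, note that $i\partial y\wedge\bar\partial y\wedge i^{(n-1)^2}\gamma\wedge\bar\gamma=|\partial y\wedge\gamma|^2$.

Now assume that $I$ is linear on $[a,b]$, and put $F=F_b$.

**Step 1: an equality case of Hörmander's estimate.** Choose a smooth function $\chi''$ on $(-\infty,b)$ which vanishes for $s\le a$, is positive on $(a,b)$, is $O(e^s)$ at $-\infty$, and equals $2(b-s)^{-2}$ near $b$. Integrate twice from $-\infty$ to get $\chi\ge0$.

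Near $b$, the function $\chi+2\log(b-s)$ is affine. So $\chi''e^{-\chi}$ is bounded and integrable, and $\chi'e^{-\chi}\to0$ at both ends. Integration by parts gives $\int\chi'^2e^{-\chi}=\int\chi''e^{-\chi}$.

Put $\rho=\Phi+\chi(\psi)$ and $u=\chi'(\psi)F$. By (F2),
$$\int_X|u|^2e^{-\rho}=\int_X\chi''(\psi)|F|^2e^{-\rho}=:A<\infty.\tag{6}$$

Let $h\in L^2(X,e^{-\rho})$ be holomorphic. Then $h\in\mathcal N_s$ for every $s<b$. By (F1) and (F2), the image of $w(\psi)\langle F,h\rangle e^{-\Phi}$ under $\psi$ gives mass zero to every interval $[s,s')$ with $a<s<s'<b$. It therefore vanishes on $(a,b)$. By dominated convergence,
$$\int_X\langle u,h\rangle e^{-\rho}=0.\tag{7}$$

**Step 2: smooth approximation.** Exhaust $X$ by increasing, smoothly bounded, strongly pseudoconvex open sets $D_j\Subset X$. Take smooth psh functions $\Phi_j\downarrow\Phi$ and $\psi_j\downarrow\psi$ on $M$. By dominated convergence for each fixed $\Phi_j$, we may replace $(\psi_j)$ by a subsequence so that $\psi_j<b$ on $\bar D_j$ and
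$$\int_{D_j}\chi''(\psi_j)|F|^2e^{-\rho_j}\le A+\frac1j,\qquad\text{where }\rho_j=\Phi_j+\chi(\psi_j).$$
In the rest of this section, $\|\cdot\|$ applied to a form with index $j$ is the norm of $L^2(D_j,\omega,e^{-\rho_j})$.

Decompose $\chi'(\psi_j)F=h_j+u_j$ orthogonally, with $h_j$ holomorphic and $u_j=-\partial^{\rho_j}\gamma_j$ for a Neumann form $\gamma_j$. Put $v_j=\partial\psi_j\wedge\gamma_j$. Stokes' theorem has no boundary term here, and gives
$$\|u_j\|^2=\int_{D_j}\langle u_j,\chi'(\psi_j)F\rangle e^{-\rho_j}=\int_{D_j}\chi''(\psi_j)\langle v_j,F\rangle e^{-\rho_j}.$$
Since $i\partial\bar\partial\rho_j\ge\chi''(\psi_j)\,i\partial\psi_j\wedge\bar\partial\psi_j$, inequality (5) gives
$$\|u_j\|^2\ge\|\bar\partial\gamma_j\|^2+\int_{D_j}\chi''(\psi_j)|v_j|^2e^{-\rho_j}.$$
Expanding $|v_j-F|^2$ and using the last three displays, we obtain
$$\|u_j\|^2+\|\bar\partial\gamma_j\|^2+\int_{D_j}\chi''(\psi_j)|v_j-F|^2e^{-\rho_j}\le A+\frac1j.\tag{8}$$

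**Step 3: a bound for $\gamma_j$.** This is an estimate of Donnelly–Fefferman type [DF]. Put $T_j=i^{(n-1)^2}\gamma_j\wedge\bar\gamma_j\,e^{-\rho_j}$. Then $dr\wedge T_j=0$ on $\partial D_j$, so $\beta\wedge T_j$ restricts to zero there. Hence
$$\|\gamma_j\|^2=\int_{D_j}\omega\wedge T_j=\int_{D_j}\beta\wedge dT_j\le C\|\gamma_j\|\big(\|u_j\|+\|\bar\partial\gamma_j\|\big).$$
By (8), $\|\gamma_j\|$ is bounded.

**Step 4: the limit.** The functions $\rho_j$ are locally uniformly bounded above on $X$, and the functions $\chi'(\psi_j)$ are locally uniformly bounded. So $u_j$, $h_j$ and $\gamma_j$ are bounded in $L^2_{loc}(X)$. We pass to subsequences freely.

We may assume that $h_j\to h$ locally uniformly, so $u_j\to u-h$ pointwise. By Fatou's lemma, $u-h\in L^2(e^{-\rho})$, and hence $h\in L^2(e^{-\rho})$. Then (6), (7) and (8) give
$$A+\int_X|h|^2e^{-\rho}=\int_X|u-h|^2e^{-\rho}\le\liminf\|u_j\|^2\le A.$$
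Thus $h=0$ and $\|u_j\|^2\to A$. The other two terms on the left of (8) therefore tend to zero.

By ellipticity of $\bar\partial$ on functions, $\gamma_j$ is bounded in $W^{1,2}_{loc}$. By Rellich's theorem, $\gamma_j\to\gamma$ a.e. and in $L^q_{loc}$ for some $q>2$. The limit is holomorphic, since $\bar\partial\gamma_j\to0$. Fatou's lemma gives
$$\int_X|\gamma|_\omega^2e^{-\rho}dV_\omega<\infty,\tag{9}$$
so $\gamma$ has coefficients in $\mathcal I(\Phi)$.

Also $\partial\psi_j\to\partial\psi$ and $\partial\Phi_j\to\partial\Phi$ a.e. and in $L^{q/(q-1)}_{loc}$. Fatou's lemma, applied to the third term of (8), shows that $\partial\psi\wedge\gamma=F$ a.e. on $\{a<\psi<b\}$. On $\{\psi=a\}$ both sides vanish a.e., the right side by (F2).

Finally, pass to the limit as distributions in
$$\partial\gamma_j=\partial\Phi_j\wedge\gamma_j+\chi'(\psi_j)\,\partial\psi_j\wedge\gamma_j-u_j .$$
This gives
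$$d\gamma=\partial\Phi\wedge\gamma+\chi'(\psi)(\partial\psi\wedge\gamma-F)=\partial\Phi\wedge\gamma$$
on $X$. We have proved (i) without using completeness.

**Step 5: condition (ii).** Fix $s<b$, a compact set $Q\subset X_s$, and $\delta>0$. It suffices to find a function in $C_c^\infty(X)$, with values in $[0,1]$ and equal to $1$ on $Q$, for which the integral in (ii) is less than $\delta$.

On $X_s$ we have $e^{-\Phi}\le e^{\chi(s)}e^{-\rho}$. By completeness and (9), there is a function $\theta\in C_c^\infty(M')$ with all the required properties, except that its support need not lie in $X$. We now correct the support. Some care is needed because $\psi$ may be discontinuous.

Put $q_k=e^{\psi_k}$ and $y=\theta q_k$. The functions $q_k$ are psh and uniformly bounded on $\operatorname{supp}\theta$. The constants below may depend on $\theta$, but not on $j$ or $k$. We have
$$y\,i\partial\bar\partial y\ge2q_k\operatorname{Re}(i\partial\theta\wedge\bar\partial y)-C\omega\ge-\tfrac12\,i\partial y\wedge\bar\partial y-C'\omega,$$
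and therefore $i\partial\bar\partial(y^2)\ge i\partial y\wedge\bar\partial y-2C'\omega$.

Choose $\varepsilon>0$ with $8\varepsilon y^2\le\frac12$ for all $k$. Apply (5) to $\gamma_j$ with the weight $\rho_j+\varepsilon y^2$:
$$\varepsilon\int_{D_j}|\partial y\wedge\gamma_j|^2e^{-\rho_j-\varepsilon y^2}\le2C'\varepsilon\|\gamma_j\|^2+2\|u_j\|^2+8\varepsilon^2\int_{D_j}y^2|\partial y\wedge\gamma_j|^2e^{-\rho_j-\varepsilon y^2}.$$
Absorb the last term and let $j\to\infty$. By Fatou's lemma and (9),
$$\sup_k\int_X\theta^2|\partial q_k\wedge\gamma|^2e^{-\rho}<\infty.\tag{10}$$

Take $s<s'<b$ and a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=1$ on $(-\infty,e^s]$ and $\eta=0$ on $[e^{s'},\infty)$. Then $\tilde\theta_k=\theta\,\eta(q_k)$ lies in $C_c^\infty(X)$. On any compact subset of $X_s$ it equals $\theta$ for large $k$.

By (9) and (10), the forms $\partial\tilde\theta_k\wedge\gamma$ are bounded in $L^2(X_s,e^{-\Phi})$. They converge pointwise, hence weakly, to $\partial\theta\wedge\gamma$. By Mazur's lemma, a convex combination of the $\tilde\theta_k$ with large indices has all the required properties.

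**Step 6: conditions (iii) and (iv).** Condition (iv) is part of (F2). For $h\in\mathcal N_b$, orthogonality at two levels $a<s<s'<b$ and (3) give $R(h)(W(s')-W(s))=0$. This is (iii), and Theorem 1 is proved. ∎

**Proof of Corollary 2.** Applying $\bar\partial$ to the first equation in (i) gives $\partial\bar\partial\Phi\wedge\gamma=0$ on $X$. If $X$ is connected, then $\gamma\not\equiv0$, by Lemma 6 and $F\not\equiv0$. Strict plurisubharmonicity of $\Phi$ on an open set would force $\gamma=0$ there. This proves (1).

For (2), put $\Theta=i\partial\bar\partial\psi$. Since $0\le\varepsilon\Theta\le i\partial\bar\partial\Phi$, we have $\Theta\wedge\gamma\wedge\bar\gamma=0$. The Cauchy–Schwarz inequality for positive currents gives $\Theta\wedge\gamma=0$. Hence $\partial\psi\wedge\gamma$ is $\bar\partial$-closed, so it is a holomorphic $n$-form.

This form equals $F$ a.e. on $S$, and so on all of $X$ by Lemma 6. Thus (i) holds with $a=-\infty$. Conditions (ii) and (iii) are unchanged, and (iv) is void. Theorem 1 now gives linearity on $[-\infty,b]$. ∎

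## 5. Riemann surfaces

**Lemma 10.** *Let $\psi<b$ be a nonconstant subharmonic function on a Riemann surface $U$. Suppose that $p=\min(b-\psi,\delta)$ has finite Dirichlet integral for some $\delta>0$. The following are equivalent.*

* *For each $s<b$ there are $\theta_k\in C_c^\infty(U)$ with $0\le\theta_k\le1$, $\theta_k\to1$ a.e. on $\{\psi<s\}$, and $\int_{\{\psi<s\}}|\partial\theta_k|^2\to0$.*
* *$b-\psi$ has no bounded positive harmonic minorant.*

*Proof.* The second condition says that the superharmonic function $p$ is a potential. By the Royden decomposition [CC, §7], this is equivalent to $p\in D_0$. Here $D_0$ is the closure of $C_c^\infty(U)$ under simultaneous convergence in Dirichlet norm and in $L^2_{loc}$.

Assume the first condition, and take $s=b-\varepsilon$ with $0<\varepsilon<\delta$. Then $\theta_k(p-\varepsilon)_+\to(p-\varepsilon)_+$ in the above sense, so $(p-\varepsilon)_+\in D_0$. Letting $\varepsilon\to0$ gives $p\in D_0$.

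Conversely, take real $p_k\in C_c^\infty(U)$ tending to $p$ in Dirichlet norm and a.e. On $\{\psi<s\}$ we have $p\ge\varepsilon:=\min(\delta,b-s)$. Let $\eta:\mathbb R\to[0,1]$ be smooth, with $\eta(0)=0$ and $\eta=1$ on $[\varepsilon/2,\infty)$. Put $\theta_k=\eta(p_k)$. Then $\theta_k\to1$ a.e. on $\{\psi<s\}$, and
$$\partial\theta_k=\eta'(p_k)\,\partial(p_k-p)+\eta'(p_k)\,\partial p\to0\quad\text{in }L^2(\{\psi<s\}).\qquad∎$$

**Proof of Theorem 3.** By Lemma 7, Theorem 1 applies, and $\gamma$ is now a function. If (i) holds, then $\gamma\not\equiv0$ by Lemma 6. The first equation in (i) says that the real $W^{1,1}_{loc}$ function $\Phi-\log|\gamma|^2$ has zero gradient. So it is equivalent to (a) together with $\gamma=Cg$, $C\neq0$.

The second equation becomes $F=Cg\,\partial\psi$ on $S$. Since $\|F\|_b<\infty$, the function $\min(b-\psi,\delta)$ then has finite Dirichlet integral for $0<\delta<b-a$. As $|\gamma|^2e^{-\Phi}$ is constant, Lemma 10 shows that (ii) is equivalent to (b). ∎

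**Proof of Corollary 4.** Suppose $I$ is linear, and take $g$ and $F$ from Theorem 3. The meromorphic function $F/(g\,\partial G)$ equals a nonzero constant times $\lambda'(G)$ a.e. on the open set $\{a<\psi<b\}$. It has constant argument there, so it is constant on $X$. The three conditions follow.

Conversely, assume the three conditions and put $F=Cg\,\partial G$. This form is holomorphic on $X$ and congruent to $f$ modulo $\mathcal I(\Phi)=(g)$ on $Z$. Recall that outside any neighbourhood of $Z$, the function $G$ is bounded and has finite Dirichlet integral. In particular the data are standard.

Let $t\le0$. A nonnegative harmonic minorant of $t-G$ on $\{G<t\}$, extended by zero, is a subharmonic minorant of the potential $-G$. It therefore vanishes. This gives (b), since $\lambda$ is affine on $\lambda^{-1}((a,b))$.

It also lets us apply Lemmas 10 and 9 on each set $\{G<t\}\subset X$, with $G$ in place of $\psi$, the interval $(-\infty,t)$, and $\gamma=Cg$. We get two facts.

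* The image of $|F|^2e^{-\Phi}$ under $G$ is a multiple of Lebesgue measure on $(-\infty,t)$.
* The image of $\langle F,h\rangle e^{-\Phi}$ under $G$ is zero for every holomorphic $h\in L^2(\{G<t\},e^{-\Phi})$.

The first fact and $W(b)<\infty$ show that $F$ has finite norm away from $Z$. Near $Z$ its norm is finite because $F-F_b$ has coefficients in $\mathcal I(\Phi)$. So $F\in\mathcal A_b$.

The second fact gives $F\perp\mathcal N_a$ when $a$ is finite, which is (iv). Condition (iii) is automatic for standard data. Theorem 3 now applies. ∎

**Remark 11.** Condition (iv) cannot be dropped. On the unit disc take $\Phi=\log|z|^2$, $Z=\{0\}$, $\mathcal F_0=(z)$, $f=dz$ and $w(s)=e^s$. Let $\lambda$ be smooth, convex and increasing. Assume that it is affine with positive slope near $-\infty$ and on $\lambda^{-1}((a,b))$, and that $\lambda''>0$ on some interval in between.

Let $\tau$ be a real test function supported in the corresponding annulus, and define
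$$e^\psi=e^{\lambda(\log|z|)}+\varepsilon|z|^2\tau .$$
For small $\varepsilon>0$, $\psi$ is subharmonic and $X_a$ is unchanged. Conditions (i)–(iii) can be satisfied, and they force $F=dz$. Condition (iv) holds exactly when $\int\tau z^k\,dx\,dy=0$ for all $k\ge1$.

## 6. Proof of Theorem 5

Take $\psi=\Phi=2nG$, $w(s)=e^s$, $Z=\{0\}$, $\mathcal F=\mathcal I(\Phi)$ and $f=dz=dz_1\wedge\dots\wedge dz_n$. By [De], $e^G$ is continuous, $G=\log|z|+O(1)$, and $G\to0$ at $\partial\Omega$. So the data are standard, $\mathcal I(\Phi)$ is the ideal of the origin, and $X_s\Subset X_{s'}$ for $s<s'\le0$. Also $I(s)=2^n/K_{X_s}(0,0)$.

By Theorem 1, $I$ is linear on $[-\infty,0]$ if and only if (1) has a solution. For the "if" part, normalize $d\gamma(0)=dz$, apply the theorem with $F=d\gamma$ for each $b<0$, and let $b\uparrow0$. The minimizer $F=d\gamma$ is then a multiple of $K(\cdot,0)\,dz$.

**Equality implies linearity.** By concavity, $e^{-s}I(s)$ is nonincreasing. It is at most $2^ne^{-s}\operatorname{vol}X_s$, which tends to $2^n\operatorname{vol}B$ as $s\to-\infty$ by [BZ]. So $I(0)=2^n\operatorname{vol}B$ forces $e^{-s}I(s)$ to be constant.

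**Linearity implies equality.** We linearize at the pole, as in [W, §4]. On $\{F\ne0\}$ define a holomorphic vector field $Y$ by $\iota_YF=n\gamma$. Then $Y(0)=0$, and $YG=\frac12$ a.e. by (1). Since $G$ is real, lies in $W^{1,1}_{loc}$, and is continuous off $0$, the local flow satisfies
$$G\circ\exp(\tau Y)=G+\operatorname{Re}\tau.\tag{11}$$
Let $P$ be the linear part of $Y$ at $0$. By (11) and $G=\log|z|+O(1)$, the entire function $\tau\mapsto e^{\tau(P-\mathrm{Id})}$ is bounded. Hence $P=\mathrm{Id}$.

Poincaré's linearization theorem gives a local biholomorphism $\Lambda$, tangent to the identity at $0$, which takes $Y$ to the Euler field $E=\sum z_j\,\partial/\partial z_j$. By (11), $e^G\circ\Lambda^{-1}$ is the germ of a continuous absolutely homogeneous function. Since $d\Lambda(0)=\mathrm{Id}$, this function is $\mu$.

Thus $\Lambda$ maps $X_s$ onto the balanced domain $e^{s/2n}B$ for very negative $s$. The Bergman kernel of a bounded balanced domain at $(z,0)$ is the reciprocal of its volume. So $I(s)=2^ne^s\operatorname{vol}B$ for these $s$. By linearity this also holds at $s=0$, which is the required equality.

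**Zeros of the kernel.** If $F$ has no zeros, then $Y$ is holomorphic on $\Omega$. By (11) and the relative compactness of the sublevel sets, $\exp(-tY)$ maps $\Omega$ biholomorphically onto $\{G<-t\}$ for each $t>0$. For large $t$, the map $e^t\Lambda\circ\exp(-tY)$ is then a biholomorphism $(\Omega,0)\to(B,0)$. The converse follows from the transformation rule for Bergman kernels.

**The example.** The set $\Omega_L$ is bounded, and its closure misses the hyperplane $\{z_1=-1\}$. The function
$$u=\log|z|-\tfrac1n\log\big(L|1+z_1|\big)$$
is a negative psh exhaustion of $\Omega_L$. On each complex line through $0$ it is harmonic in $\Omega_L\setminus\{0\}$ and vanishes on the boundary. The maximum principle on these lines shows that each slice is connected and that $u=G$. So $\Omega_L$ is a hyperconvex domain.

The only critical point of $u$ is $(-\frac n{n-1},0,\dots,0)$. There
$$\frac{|z|^n}{|1+z_1|}=\min_{x>1}\frac{x^n}{x-1}\le2^n<L,$$
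so the boundary is smooth and real-analytic.

Put $\gamma=(1+z_1)^{-1}\iota_E\,dz$. Then
$$d\gamma=\frac1{1+z_1}\Big(n-\frac{z_1}{1+z_1}\Big)dz=2n\,\partial G\wedge\gamma .$$
So (1) holds, and therefore $K(0,0)\operatorname{vol}B=1$.

Finally, $\Omega_L$ contains the circle $\{|1+z_1|=1,\ z_2=\dots=z_n=0\}$, which winds around the omitted hyperplane. Hence $\Omega_L$ is not simply connected. ∎
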